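\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\inner}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dil}{dil}

\title{Optimal General Linear Sketches for\\ Low-Rank Residual Error Estimation}
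\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many linear measurements of a matrix $A$ are needed to approximate
$\|A-A_k\|_F$, its distance to the nearest matrix of rank $k$, within a factor of
$1\pm\eps$. Li, Lin and Woodruff (ICLR 2024) showed that the answer is
$\Theta(k^2/\eps^4)$ for bilinear sketches. For general linear sketches their work
leaves a gap between $\Omega(k^2/\eps^2)$ and $O(k^2/\eps^4)$. We improve both bounds.
We give a sketch of dimension $O(k^2\eps^{-2}\log(1/\eps))$, for all $k$ and $\eps$,
which can be applied in $O(\nnz(A))+\poly(k/\eps)$ time. We also prove that every linear
sketch needs dimension $\Omega(k^2\eps^{-2}\log(1/\eps))$ once $\eps\le 1/\poly(k)$.
Our sketch is thus optimal up to a constant factor in that range, and up to an
$O(\log(1/\eps))$ factor outside it.

With the same number of measurements we also estimate all the squared singular values
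$\sigma_i^2$ of $A$, each with error at most $\eps(\sigma_i^2+\|A-A_k\|_F^2/k)$.
\end{abstract}

\section{Introduction}

A rank-$k$ approximation of an $n\times d$ matrix $A$ is useful only if the residual
error $\|A-A_k\|_F$ is small, where $A_k$ is the best such approximation. Storing the
approximation takes about $k(n+d)$ numbers. The residual error is a single number, and
it can be estimated from a summary whose size does not depend on $n$ or $d$. When $A$
arrives as a stream of updates, or is a sum of matrices held by different servers, one
wants this summary to be a \emph{linear sketch}: a list of linear measurements of $A$,
chosen at random without looking at $A$.

Andoni and Nguyen~\cite{AN13} gave the first such sketch. It is \emph{bilinear}, meaning
that it has the form $SAT$, and it has about $k^2/\eps^6$ entries. Li, Lin and
Woodruff~\cite{LLW24} reduced the size to $O(k^2/\eps^4)$ using the projection-cost
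preserving sketches of~\cite{CEM+15}, and proved that no bilinear sketch is smaller.
For general linear sketches they gave a lower bound of $\Omega(k^2/\eps^2)$. To our
knowledge, these are still the best bounds known.

This leaves the dependence on $\eps$ unresolved. The hard instance for bilinear sketches
in~\cite{LLW24} is either a $k/\eps^2\times k$ matrix or its transpose. A bilinear
sketch must be large on both sides to handle the two cases, although each case has only
$k^2/\eps^2$ entries. Is $\eps^{-4}$ the cost of the problem, or only of the bilinear
form? If it is the latter, do $O(k^2/\eps^2)$ measurements suffice?

\subsection{Our Contributions}

We show that
\[
  O\!\left(\frac{k^2}{\eps^2}\log\frac1\eps\right)
\]
linear measurements suffice, for all $k$ and $\eps$ (Theorem~\ref{thm:upper}). As
in~\cite{LLW24}, the sketch can be applied in $O(\nnz(A))+\poly(k/\eps)$ time. We also
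show that the logarithm cannot be removed: if $\eps\le(2k)^{-200}$, then any linear
sketch, with any recovery procedure, has dimension $\Omega(k^2\eps^{-2}\log(1/\eps))$
(Theorem~\ref{thm:lower}). We have not optimized the exponent $200$. For larger $\eps$
our upper bound is within a factor $O(\log(1/\eps))=O(\log 2k)$ of the
$\Omega(k^2/\eps^2)$ lower bound, and we do not determine whether that factor is needed.
Our bounds count real-valued measurements, and we do not address the vector problems
of~\cite{LLW24}.

The logarithm has the following informal explanation. Normalize $\|A-A_k\|_F=1$. A
squared singular value of size about $1/r$, where $k\le r\le k/\eps$, has to be found up
to an additive $\eps/k$, which is a relative error of $\delta=\eps r/k$. Compressing $A$
to a square matrix of side $r/\delta^2$ preserves it to this accuracy. We show that
$O(r)$ measurements per row of the compressed matrix are then enough, for a total of
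$O(r^2/\delta^2)=O(k^2/\eps^2)$. There are $\log(1/\eps)$ dyadic scales $r$, and the lower
bound shows that they cannot share their measurements.

The singular value estimates (Theorem~\ref{thm:sv}) do not yet give the residual error.
They miss the mass of the very small singular values, and subtracting them from an
estimate of $\|A\|_F^2$ is too inaccurate. We recover the missing mass from one more
quantity, an elementary symmetric polynomial of the squared singular values, which has
an unbiased estimator of bounded relative variance using $O(k^2)$ measurements.

We use several ideas from earlier work. Swartworth and Woodruff~\cite{SW23} exploited
the fact that smaller eigenvalues need less relative accuracy, in their optimal bilinear
sketch for eigenvalues. Subtracting a coarse low-rank approximation to reduce variance
is the idea behind Hutch++~\cite{MMMW21}. The displacement of outlying eigenvalues by
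Gaussian noise is well understood~\cite{BGN11}, and Nadakuditi~\cite{N14} corrects for
such noise using the observed bulk of the spectrum. Lemma~\ref{lem:debias} is a
non-asymptotic correction of this kind. The connection between elementary symmetric
polynomials and residual error comes from volume sampling~\cite{DRVW06,GS12}. Our lower
bound uses the second moment method for Gaussian mixtures, as in~\cite{LW16}, and priors
with matching moments, as in~\cite{LNS99,CL11}. Yang~\cite{Y26} recently combined moment
matching with Gaussian smoothing to prove sketching lower bounds for Schatten norms,
tight up to polylogarithmic factors. The new step in our lower bound is to find, for any
given sketch, a scale to which it devotes few of its measurements.

\section{Preliminaries}

\noindent\textbf{Notation.} Singular values $\sigma_i(\cdot)$ and eigenvalues
$\lambda_i(\cdot)$ are listed in nonincreasing order, and singular values are padded with
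zeros. We write $R_k(A)=\|A-A_k\|_F^2=\sum_{i>k}\sigma_i(A)^2$. The operator norm is
$\|\cdot\|$, and $\inner{X,Y}=\tr(X^\top Y)$. The letter $C$ denotes an absolute constant
which may change from line to line. A \emph{standard symmetric Gaussian} matrix is
$W=(G+G^\top)/2$, where $G\in\R^{N\times N}$ has i.i.d.\ $N(0,1)$ entries. It is a
standard Gaussian vector in the Euclidean space of symmetric matrices, and
$\|W\|\le\|G\|\le3\sqrt N$ with probability at least $1-e^{-N/2}$.

\medskip
\noindent\textbf{Low-Rank Residual Error Estimation.} A linear sketch of dimension $m$ is
a random linear map from matrices to $\R^m$, drawn independently of the input. Given the
map and the image of $A$, we must output $(1\pm\eps)R_k(A)$ with probability at least
$9/10$, for each fixed $A$. Up to a constant factor in $\eps$, this is the same as
estimating $\|A-A_k\|_F$. Our theorems assume $k\ge1$ and $0<\eps\le1/100$.

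\medskip
We use two known sketches as subroutines.

\begin{lemma}[{\cite[Theorem 3.7]{LLW24}, \cite{CEM+15}}]\label{lem:bilinear}
For $0<\delta<1$ there are oblivious random matrices $S$ with $O(k/\delta^2)$ rows and $T$
with $O(k/\delta^2)$ columns such that $R_k(SAT)=(1\pm\delta)R_k(A)$ with probability at
least $0.99$. The product $SAT$ takes $O(\nnz(A))+\poly(k/\delta)$ time to compute.
\end{lemma}

Taking $\delta=1/3$, we see that $O(k^2)$ measurements give a number
$\widetilde R\in[R_k(A),2R_k(A)]$ with probability at least $0.99$.

\begin{lemma}[{\cite{CW09}, \cite[Theorem 4.3]{TYUC17}}]\label{lem:lra}
There is a linear sketch of $n\times n$ matrices $A$, of dimension $O(nk)$, from which one
can compute a matrix $F$ such that $\|A-F\|_F^2\le C R_k(A)$ with probability at least
$0.99$.
\end{lemma}

We close with some standard facts about Gaussian vectors.

\begin{lemma}[{\cite[Corollary 2]{KL17}}]\label{lem:cov}
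Let $g_1,\dots,g_n$ be i.i.d.\ $N(0,\Sigma)$ with $\|\Sigma\|\le1$, and let
$t\ge\max\{1,\tr\Sigma\}$. With probability at least $1-e^{-t}$,
$\|\sum_{j\le n}(g_jg_j^\top-\Sigma)\|\le C(\sqrt{nt}+t)$.
\end{lemma}

Etemadi's inequality~\cite{E85} states that the partial sums $X_j$ of independent random
vectors satisfy $\Pr[\max_j\|X_j\|>4a]\le4\max_j\Pr[\|X_j\|>a]$, in any norm. Hence the
bound of Lemma~\ref{lem:cov} holds for all $n$ partial sums at once, with a larger $C$
and with probability at least $1-4e^{-t}$.

\begin{lemma}\label{lem:gauss}
(a) For symmetric $D$ with $\|D\|<1$, let $\Lambda_D$ be the density of $N(0,I+D)$ with
respect to $N(0,I)$. Then $\E_{N(0,I)}\Lambda_D\Lambda_{D'}=\det(I-DD')^{-1/2}$.

(b) If $u$ is a uniformly random unit vector in $\R^r$ and $B$ is symmetric with
$\|B\|\le1/4$, then $\E\exp(r\,u^\top Bu)\le\exp(\tr B+2\|B\|_F^2)$.
\end{lemma}

\begin{proof}
Part (a) is a Gaussian integral, simplified using
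$(I+D)[(I+D)^{-1}+(I+D')^{-1}-I](I+D')=I-DD'$. For (b), write $g\sim N(0,I_r)$ as
$\|g\|u$. By Jensen's inequality in $\|g\|^2$, the left side is at most
$\E\exp(g^\top Bg)=\det(I-2B)^{-1/2}$. Now use $-\log(1-x)\le x+x^2$ for $|x|\le1/2$.
\end{proof}

\section{Low-Rank Residual Error Estimation}

This section proves our two main theorems. The upper bound calls an algorithm for
singular values, which we give in Section~\ref{sec:sv}.

\subsection{Lower Bound}

\begin{theorem}\label{thm:lower}
Suppose that a linear sketch of dimension $m$ solves the residual error estimation problem
for $n\times n$ matrices, where $n\ge Ck/\eps^3$. Then $m=\Omega(k^2/\eps^2)$. If moreover
$\eps\le(2k)^{-200}$, then $m=\Omega(k^2\eps^{-2}\log(1/\eps))$.
\end{theorem}

The first bound is Theorem 3.3 of~\cite{LLW24}. We include a short proof of it, which
introduces the method used for the second.

Our inputs are generated as follows. Draw a random symmetric matrix
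$\Gamma\in\R^{N\times N}$, where $N\le2k/\eps$. Let $A$ have $n$ independent rows
$a_i\sim N(0,\Gamma)$, padded with zero columns. (If $\Gamma$ is not positive definite, let
$A=0$.) Put $\res(\Gamma)=\sum_{i>k}\lambda_i(\Gamma)$. We call two distributions
$\cD_0,\cD_1$ of $\Gamma$ \emph{separated} if, for some $b>0$,
\[
  \Pr_{\cD_0}[\Gamma\succ0,\ \res(\Gamma)\ge(1+10\eps)b]\ge0.9
  \qquad\text{and}\qquad
  \Pr_{\cD_1}[\Gamma\succ0,\ \res(\Gamma)\le b]\ge0.9 .
\]
For a fixed linear map $S$, let $d_{TV}(S;\cD_0,\cD_1)$ be the total variation distance
between the two resulting laws of $S(A)$. If $\Gamma\succ0$, then Lemma~\ref{lem:cov} gives
$(1-\eps)\Gamma\preceq\frac1n\sum_ia_ia_i^\top\preceq(1+\eps)\Gamma$ with probability
$0.99$, and so $R_k(A)=(1\pm\eps)n\res(\Gamma)$. A correct sketch therefore identifies
each member of a separated pair with probability at least $0.79$. Hence, for every
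separated pair,
\begin{equation}\label{eq:test}
  \E_S\,d_{TV}(S;\cD_0,\cD_1)\ge0.58 .
\end{equation}

A fixed map can be written as $S(A)=\sum_iS_ia_i$ with $S_i\in\R^{m\times N}$. Discarding
redundant measurements and orthonormalizing the others, we may assume
$\sum_iS_iS_i^\top=I_m$. Given $\Gamma\succ0$, the sketch has law $N(0,\cL(\Gamma))$, where
\[
  \cL(X)=\sum_iS_iXS_i^\top .
\]
The map $\cL$ and its adjoint $\cL^*$ preserve positive semidefiniteness. Also
$\cL(I)=I$ and $\|\cL(X)\|\le\|X\|$.

\begin{lemma}\label{lem:basic}
Under the hypothesis of Theorem~\ref{thm:lower}, $m=\Omega(k^2/\eps^2)$.
\end{lemma}

\begin{proof}
Let $N=k+1$ and $\beta=10\eps$. The distributions $\Gamma=I$ and
$\Gamma=I-\beta vv^\top$, for a uniformly random unit vector $v$, are separated. Fix $S$ and
put $L_v=\cL(vv^\top)$, so that $0\preceq L_v\preceq I$ and $\E\tr L_v=m/N$. The set
$\cG=\{v:\tr L_v\le100m/N\}$ has probability at least $0.99$. Let
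$f=\E_v\ind_\cG(v)\Lambda_{-\beta L_v}$. The eigenvalues of $L_uL_v$ lie in $[0,1]$, so
Lemma~\ref{lem:gauss}(a) gives
\[
  \E_{N(0,I)}f^2\le\E_{u,v}\ind_\cG(v)\exp\big(\beta^2\inner{L_u,L_v}\big)
  =\E_{u,v}\ind_\cG(v)\exp\big(\beta^2u^\top\cL^*(L_v)u\big).
\]
The matrix $\cL^*(L_v)$ is positive semidefinite with trace $\tr L_v$. If $\beta^2m/N^2$ is
below a small constant, then Lemma~\ref{lem:gauss}(b) bounds the right side by $1.01$. As
$\E f\ge0.99$, we get $\E(f-1)^2\le0.03$. Thus
$d_{TV}\le(\sqrt{0.03}+0.01)/2<0.1$ for every $S$, contradicting~\eqref{eq:test}.
\end{proof}

\paragraph{The hard distributions.}
From now on let $\eps\le(2k)^{-200}$, and set
\[
  \ell=\Big\lfloor\frac{\log_2(1/\eps)}{200}\Big\rfloor,\qquad s=2^{6\ell},\qquad
  N=s^{12},\qquad \alpha=\frac{50\eps}{k},\qquad \gamma=\frac{\alpha\sqrt N}{100}.
\]
Then $k\le2^\ell$ and $\alpha\le50\cdot2^{-200\ell}$. By Lemma~\ref{lem:basic} we may assume
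that $\ell$ exceeds a large constant. The \emph{scales} are the $\ell$ numbers $r=2^js^3$
with $0\le j<\ell$. They satisfy $s^3\le r\le s^4$.

\begin{lemma}\label{lem:moments}
There are probability measures $\mu_0$ on $[0,1/4]$ and $\mu_1$ on $[0,1]$ whose moments
agree up to order $\ell$, with $\mu_1(\{1\})\ge22^{-\ell}$.
\end{lemma}

\begin{proof}
Let $t_j=j/(4\ell)$ for $0\le j\le\ell$. By Lagrange interpolation, every polynomial $p$ of
degree at most $\ell$ satisfies $p(1)=\sum_jc_jp(t_j)$, where
$c_j=\prod_{i\ne j}\frac{1-t_i}{t_j-t_i}$. We have
$\sum_j|c_j|\le\sum_j\frac{(4\ell)^\ell}{j!(\ell-j)!}\le(8e)^\ell\le22^\ell$. Let $\mu_0$ and
$\mu_1$ be the normalizations of $\sum_{c_j>0}c_j\delta_{t_j}$ and
$\delta_1+\sum_{c_j<0}|c_j|\delta_{t_j}$, which have the same total mass.
\end{proof}

For a scale $r$ and $\iota\in\{0,1\}$, let $\cD^r_\iota$ be the distribution of
\begin{equation}\label{eq:hard}
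  \Gamma=I+\frac Nr\Pi+\gamma W+\alpha\sum_{a=1}^s\theta_a\Psi(u_a),
  \qquad \Psi(u)=Huu^\top H^\top-I,
\end{equation}
where the following objects are drawn independently.
\begin{enumerate}
\item $H\in\R^{N\times r}$ has i.i.d.\ $N(0,1)$ entries, and $\Pi$ projects onto its column
space.
\item $W\in\R^{N\times N}$ is standard symmetric Gaussian.
\item Each $u_a$ is a uniformly random unit vector in $\R^r$, and each $\theta_a$ has law
$\mu_\iota$.
\end{enumerate}
Let $\cE$ be the event that $\|W\|\le3\sqrt N$ and $\|H^\top H-NI\|\le N/100$. By
Lemma~\ref{lem:cov} it fails with probability at most $e^{-N/2}+e^{-r}\le s^{-2}$. On $\cE$ we
have $\|\Psi(u)\|_F\le2N$ for all unit $u$, and the last two terms of~\eqref{eq:hard} have
total norm at most $3\alpha sN\le1/2$.

\begin{lemma}\label{lem:sep}
For every scale $r$, the distributions $\cD^r_0$ and $\cD^r_1$ are separated.
\end{lemma}

\begin{proof}
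We have $\tr\Gamma=2N+\gamma\tr W+\alpha\sum_a\theta_a(\|Hu_a\|^2-N)$. The second term is
Gaussian with standard deviation $\alpha N/100$. The third has expected absolute value at
most $\alpha s\sqrt{2N}$. So $|\tr\Gamma-2N|\le0.04\alpha N$ with probability at least $0.99$.

Let $X=\sum_a\theta_aHu_au_a^\top H^\top$, a positive semidefinite matrix whose range lies in
that of $\Pi$. On $\cE$ we have $\Gamma\succ0$, and Weyl's inequality gives
\[
  \lambda_i(\Gamma)=1+N/r+\alpha\lambda_i(X)\pm0.04\alpha N\qquad(i\le k).
\]
Since $\E\sum_{a\ne a'}\inner{u_a,u_{a'}}^2\le s^2/r\le1/s$, with probability $0.99$ the Gram
matrix of the vectors $Hu_a$ has all its eigenvalues in $[0.9N,1.1N]$. Under $\cD^r_0$ this
gives $\lambda_1(X)\le0.3N$. Under $\cD^r_1$ the number of $a$ with $\theta_a=1$ is binomial
with mean at least $2.9^\ell$. It is at least $k$ with probability $0.99$, and then
$\lambda_k(X)\ge0.9N$.

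Put $b_0=2N-k(1+N/r)\in[N,2N]$ and recall that $\alpha k=50\eps$. With probability at least
$0.9$ in each case, $\res(\Gamma)\ge b_0-19\eps N$ under $\cD^r_0$ and
$\res(\Gamma)\le b_0-41\eps N$ under $\cD^r_1$. Take $b=b_0-41\eps N$.
\end{proof}

\paragraph{A neglected scale.}
Fix a map $S$ with $m\ge1$ orthonormal measurements. Replacing $S_i$ by $\sum_jO_{ij}S_j$,
for an orthogonal matrix $O$, does not change $\cL$. So we may assume that
$\inner{S_i,S_j}=0$ for $i\ne j$. Put $d_i=\|S_i\|_F^2$. Then $\sum_id_i=m$, and we think of
$d_i$ as the number of measurements spent on row $i$. Call a scale $r$ \emph{neglected} if
\[
  \sum_i\min\{1,(d_i/r)^{3/2}\}\le\nu,\qquad\text{where }\ \nu=\frac{60m}{r\ell}.
\]
For any $d\ge0$, summing two geometric series gives
$\sum_rr\min\{1,(d/r)^{3/2}\}\le6d$. By Markov's inequality, at least $9/10$ of the scales
are neglected.

Fix a neglected scale $r$. Call row $i$ \emph{heavy} if $d_i>r$ and \emph{light} otherwise,
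and split $\cL=\cL_\hi+\cL_\lo$ accordingly. There are at most $\nu$ heavy rows, and
\begin{equation}\label{eq:light}
  \sum_{i\text{ light}}d_i^{3/2}\le\nu r^{3/2},\qquad
  \sum_{i\text{ light}}d_i^2\le\nu r^2 .
\end{equation}
The light rows may still measure $\Gamma$ accurately in a few directions. We shall hide those
directions with the noise $\gamma W$. To identify them, consider the operator
$\cQ=\cL_\lo^*\cL_\lo$ on $\R^{N\times N}$, which commutes with transposition. Let $P$ be the
orthogonal projection onto the span of the symmetric eigenvectors of $\cQ$ with eigenvalue
above $\nu$. Let $\cT$ be the spectral truncation $\min\{\cQ/\nu,1\}$ on symmetric matrices, and
zero on antisymmetric ones. Neither $P$ nor $\cT$ depends on $\Gamma$. For symmetric $X$,
\begin{equation}\label{eq:T}
  \nu\|PX\|_F^2+\|\cL_\lo(X-PX)\|_F^2=\nu\inner{X,\cT X}.
\end{equation}
Write $(\cT X)_{ab}=\sum_{c,d}\cT_{ab,cd}X_{cd}$, and let $J_{ac}=\sum_b\cT_{ab,cb}$ be the
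partial trace of $\cT$. We claim that
\begin{equation}\label{eq:J}
  0\preceq\cT\preceq I,\qquad \tr\cT\le r^2,\qquad \|J\|_F\le r^{3/2},\qquad \|J\|\le r\ell .
\end{equation}
Indeed, $\cQ=\sum_{i,j\text{ light}}(S_i^\top S_j)\otimes(S_i^\top S_j)$. As the $S_i$ are
mutually orthogonal, its partial trace is $J'=\sum_{i\text{ light}}d_iS_i^\top S_i$. Since
$\|S_i\|\le1$, we get from~\eqref{eq:light} that $\tr J'\le\nu r^2$,
$\|J'\|_F\le\nu r^{3/2}$ and $\|J'\|\le m\le\nu r\ell$. Finally,
$0\preceq\cT\preceq\cQ/\nu$ implies $0\preceq J\preceq J'/\nu$, and $\tr\cT=\tr J$.

For a unit vector $v\in\R^r$, define
\[
  B_v=H^\top ZH-\tr(Z)I_r,\qquad\text{where }\ Z=\cT\Psi(v).
\]
Then $\inner{\Psi(u),\cT\Psi(v)}=u^\top B_vu$ for every unit vector $u$.

\begin{lemma}\label{lem:good}
There is an absolute constant $C_1$ such that, for each fixed unit vector $v$, with
probability $1-O(\ell^2/r)$ over $H$ we have $|\tr B_v|+\|B_v\|_F\le C_1r^2$.
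\end{lemma}

\begin{proof}
By rotational invariance we may take $v$ to be the first coordinate vector. Let
$w,h_2,\dots,h_r$ be the columns of $H$, so that $Z=\cT(ww^\top-I)$ depends only on $w$. The
coefficients $\cT_{ab,cd}$ are symmetric in $c,d$. Hence $Zw=2Jw+\zeta$, where
\[
  \zeta_a=\sum_{b,c,d}\cT_{ab,cd}\,
  (w_bw_cw_d-\delta_{cd}w_b-\delta_{bd}w_c-\delta_{bc}w_d).
\]
The expressions in parentheses are the Hermite polynomials of degree three, so
$\E\|\zeta\|^2\le6\sum\cT_{ab,cd}^2\le6r^2$ by~\eqref{eq:J}. Also $\|Jw\|^2$ has mean at most
$r^3$ and variance at most $2\|J\|^2\|J\|_F^2\le2\ell^2r^5$. In particular
$\E\|Zw\|^2=O(r^3)$.

Next let $f(w)=\inner{ww^\top-I,Z}$, which is at least $\|Z\|_F^2$ because
$\cT\succeq\cT^2$. Its mean is $2\tr\cT\le2r^2$ and its gradient is $4Zw$. By the Gaussian
Poincar\'e inequality its variance is $O(r^3)$. The inequalities of Markov and Chebyshev now
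show that, with probability $1-O(\ell^2/r)$,
\[
  \|Zw\|^2=O(r^3)\qquad\text{and}\qquad\|Z\|_F^2\le f(w)\le3r^2 .
\]

Fix such a $w$. The $(1,1)$ entry of $B_v$ is $f(w)$. The other entries of its first column
are independent $N(0,\|Zw\|^2)$ variables, whose squares sum to $O(r^4)$ with probability
$1-O(1/r)$. The remaining block $B'$ has entries $h_a^\top Zh_b-\delta_{ab}\tr Z$. These are
centered quadratic polynomials in Gaussians, with second moment at most $2\|Z\|_F^2$ and
fourth moment $O(\|Z\|_F^4)$. Entries with disjoint sets of indices are independent. Thus
$\|B'\|_F^2$ has mean $O(r^4)$ and variance $O(r^3\|Z\|_F^4)=O(r^7)$, while $\tr B'$ has mean
zero and variance $O(r^3)$. Chebyshev's inequality completes the proof.
\end{proof}

Let $\cG=\cG(H)$ be the set of unit vectors $v$ which satisfy the bound of
Lemma~\ref{lem:good}. Let $\Delta(u)=\Psi(u)-P\Psi(u)$, which is the part of $\Psi(u)$ that
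the noise will not hide. The next lemma is the central estimate.

\begin{lemma}\label{lem:kernel}
Let $K=2^{25}$, and suppose that $c=\alpha^2m/\ell$ is below a sufficiently small constant.
Fix $H$ with $\|H\|^2\le2N$ and a matrix $\Gamma_0\succeq\frac12I+\frac Nr\Pi$. Define
\[
  \Sigma=\cL(\Gamma_0),\qquad D_u=\alpha\,\Sigma^{-1/2}\cL(\Delta(u))\Sigma^{-1/2},\qquad
  \kappa(u,v)=\inner{D_u,D_v}.
\]
For independent uniformly random unit vectors $u,v$, the moments
$M_j=\E\,\ind_\cG(u)\ind_\cG(v)\kappa(u,v)^j$ are nonnegative and satisfy
$\sum_{j\ge0}K^jM_j/j!\le2^{\ell+1}$.
\end{lemma}

\begin{proof}
Write $|Y|_\Sigma=\|\Sigma^{-1/2}Y\Sigma^{-1/2}\|_F$. Since $\Sigma\succeq I/2$, we have
$|Y|_\Sigma\le2\|Y\|_F$. The matrix
$O=\Sigma^{-1/2}[S_1\Gamma_0^{1/2},\dots,S_n\Gamma_0^{1/2}]$ has orthonormal rows. Moreover
$\Sigma^{-1/2}\cL_\hi(X)\Sigma^{-1/2}=OX'O^\top$, where $X'$ is block diagonal, with block
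$\Gamma_0^{-1/2}X\Gamma_0^{-1/2}$ for each heavy row and zero for each light row. Therefore
\begin{equation}\label{eq:heavy}
  |\cL_\hi(X)|_\Sigma\le\sqrt\nu\,\|\Gamma_0^{-1/2}X\Gamma_0^{-1/2}\|_F .
\end{equation}

Take finitely many unit vectors $v_j$ and real numbers $t_j$. Put $\Xi=\sum_jt_jv_jv_j^\top$,
$\Psi=\sum_jt_j\Psi(v_j)=H\Xi H^\top-\tr(\Xi)I$ and $\Delta=\Psi-P\Psi$. Then
\[
  \cL(\Delta)=\cL_\hi(H\Xi H^\top)-\tr(\Xi)\cL_\hi(I)-\cL_\hi(P\Psi)+\cL_\lo(\Delta).
\]
We bound the first and third terms by~\eqref{eq:heavy}, using
$HH^\top\preceq2N\Pi\preceq2r\Gamma_0$ and $\Gamma_0\succeq I/2$ respectively. For the second
we use $0\preceq\cL_\hi(I)\preceq I_m$. This gives
\[
  |\cL(\Delta)|_\Sigma\le2r\sqrt\nu\,\|\Xi\|_F+2\sqrt m\,|\tr\Xi|
   +2\sqrt\nu\,\|P\Psi\|_F+2\|\cL_\lo(\Delta)\|_F .
\]
By Cauchy--Schwarz and~\eqref{eq:T},
\[
  \sum_{i,j}t_it_j\kappa(v_i,v_j)=\alpha^2|\cL(\Delta)|_\Sigma^2
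  \le16\alpha^2\big(m(\tr\Xi)^2+\nu r^2\|\Xi\|_F^2+\nu\inner{\Psi,\cT\Psi}\big).
\]
Since $\alpha^2m=c\ell$ and $\alpha^2\nu r=60c$, the right side equals
$\sum_{i,j}t_it_j\kappa_*(v_i,v_j)$ for the kernel
\[
  \kappa_*(u,v)=16c\ell+960\,c\,r\,u^\top\big(vv^\top+r^{-2}B_v\big)u .
\]
So $\kappa$ and $\kappa_*-\kappa$ are continuous positive semidefinite kernels. By the Schur
product theorem and the binomial expansion, so are $\kappa^j$ and $\kappa_*^j-\kappa^j$.
Integrating over $\cG\times\cG$ gives $M_j\ge0$ and
\[
  \sum_j\frac{K^jM_j}{j!}\le\E\,\ind_\cG(u)\ind_\cG(v)e^{K\kappa_*(u,v)}
  \le\E_v\ind_\cG(v)\,\E_ue^{K\kappa_*(u,v)} .
\]
For $v\in\cG$, the trace and the Frobenius norm of $vv^\top+r^{-2}B_v$ are at most $1+C_1$.
For small enough $c$, Lemma~\ref{lem:gauss}(b) bounds the inner expectation by
$2e^{16Kc\ell}\le2^{\ell+1}$.
\end{proof}

\begin{lemma}\label{lem:tv}
If $r$ is neglected and $\alpha^2m/\ell$ is below a sufficiently small constant, then
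$d_{TV}(S;\cD^r_0,\cD^r_1)=O(1/s)$.
\end{lemma}

\begin{proof}
Change the laws of $\theta_1,\dots,\theta_s$ from $\mu_0$ to $\mu_1$ one at a time. It is enough
to show that each step moves the law of the sketch by $O(s^{-2})$. Let $(\theta,u)$ be the pair
changed in this step. Write $\Gamma=\Gamma_0+\alpha\theta\Psi(u)$, where $\Gamma_0$ collects the
other terms of~\eqref{eq:hard}. By Lemma~\ref{lem:good},
$\Pr_{H,u}[u\notin\cG]=O(\ell^2/r)=O(s^{-2})$.

We first replace $\Psi(u)$ by $\Delta(u)$. If $u\in\cG$, then~\eqref{eq:T} gives
$\|P\Psi(u)\|_F^2\le u^\top B_uu\le C_1r^2$. Conditioned on everything except $W$, the
replacement shifts the standard Gaussian vector $W$ by a vector of length
$O(\alpha r/\gamma)=O(r/\sqrt N)=O(s^{-2})$. So for either law of $\theta$, the replacement
changes the law of $\Gamma$, and hence that of the sketch, by $O(s^{-2})$ in total variation.

Now $\Gamma=\Gamma_0+\alpha\theta\Delta(u)$. Condition on everything except $(\theta,u)$. At a
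further cost of $s^{-2}$ we may assume that $\cE$ holds. Then $\Gamma\succ0$, and
Lemma~\ref{lem:kernel} applies. After multiplication by $\Sigma^{-1/2}$, the sketch is a mixture
of the laws $N(0,I+\theta D_u)$. Let $\mu=\mu_1-\mu_0$ and
\[
  f=\int\E_u\big[\ind_\cG(u)\Lambda_{\theta D_u}\big]\,d\mu(\theta).
\]
The two mixtures are at distance at most $\Pr_u[u\notin\cG]+(\E_{N(0,I)}f^2)^{1/2}$. The first
term averages to $O(s^{-2})$, so it remains to prove $\E f^2=O(s^{-4})$.

We have $\|D_u\|\le2\alpha\|\Delta(u)\|_F\le4\alpha N$. Expanding the logarithm of the
determinant in a power series gives, for $\theta,\theta'\in[0,1]$,
\[
  \Big|\log\det(I-\theta\theta'D_uD_v)^{-1/2}-\tfrac12\theta\theta'\kappa(u,v)\Big|
  \le m(4\alpha N)^4\le256\,\ell\alpha^2N^4\le s^{-10}.
\]
Lemma~\ref{lem:kernel} also shows that
$\E\,\ind_\cG(u)\ind_\cG(v)e^{\theta\theta'\kappa(u,v)/2}\le2^{\ell+1}$. Hence, by
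Lemma~\ref{lem:gauss}(a),
\[
  \E f^2\le\sum_{j\ge0}\frac{M_j}{2^jj!}\Big(\int\theta^j\,d\mu(\theta)\Big)^2
  +O(2^\ell s^{-10}).
\]
The integrals vanish for $j\le\ell$, and they are at most $1$ in absolute value otherwise. So
the sum is at most $K^{-\ell}\sum_jK^jM_j/j!\le2^{1-24\ell}=2s^{-4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The first bound is Lemma~\ref{lem:basic}. For the second, suppose that $\alpha^2m/\ell$ is below
the constant of Lemma~\ref{lem:tv}. For every fixed $S$, at least $9/10$ of the scales are
neglected. So the average of $d_{TV}(S;\cD_0^r,\cD_1^r)$ over the scales is at most
$1/10+O(1/s)<1/2$. On the other hand, Lemma~\ref{lem:sep} and~\eqref{eq:test} show that this
average has expectation at least $0.58$ over $S$. This contradiction gives
$m=\Omega(\ell/\alpha^2)=\Omega(k^2\eps^{-2}\log(1/\eps))$.
\end{proof}

\subsection{Upper Bound}

We now give a sketch which matches this bound. For a finitely supported sequence $x$, let
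$e_j(x)=\sum_{|I|=j}x^I$, where $x^I=\prod_{i\in I}x_i$. For a matrix $A$, let $e_j(A)$ be the
value of $e_j$ at its squared singular values. Throughout, $q=2k$. Our algorithm estimates
$e_q(A)$ and the individual singular values. It then asks how much additional mass, spread over
many tiny singular values, would account for the value of $e_q(A)$.

\begin{lemma}\label{lem:esp}
A linear sketch of dimension $O(k^2/\eps^2)$ yields a number $\hat e$ such that
$e_q(A)/(1+\eps)\le\hat e\le(1+\eps)e_q(A)$ with probability at least $0.99$.
\end{lemma}

\begin{proof}
Let $G$ have $2q$ rows and i.i.d.\ $N(0,1)$ entries, and let $x_i=\sigma_i(A)^2$. By rotational
invariance we may take $A$ to be diagonal. Since $e_q(GA)$ is the sum of the principal $q\times q$
minors of $(GA)^\top GA$,
\[
  e_q(GA)=\sum_{|I|=q}x^I\det(G_I^\top G_I),
\]
where $G_I$ consists of the columns indexed by $I$. By Gram--Schmidt, each determinant is a
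product of independent $\chi^2$ variables with $q+1,\dots,2q$ degrees of freedom. Its mean is
$\omega=(2q)!/q!$, and its second moment is $\omega^2\prod_{j=q+1}^{2q}(1+2/j)\le4\omega^2$. Hence
$\E\,e_q(GA)=\omega e_q(A)$. By Minkowski's inequality, $\E\,e_q(GA)^2\le4\omega^2e_q(A)^2$.

Apply the same argument on the right, with an independent Gaussian matrix $G'$ having $2q$
columns. Then $e_q(GAG')/\omega^2$ has mean $e_q(A)$ and second moment at most $16e_q(A)^2$. The
matrix $GAG'$ has $16k^2$ entries. Average $O(1/\eps^2)$ independent copies and apply Chebyshev's
inequality.
\end{proof}

The recovery step is deterministic. For a nonnegative sequence $z$, define
\[
  p_z(t)=\sum_{j=0}^qe_{q-j}(z)\,\frac{t^j}{j!}\qquad(t\ge0).
\]

\begin{lemma}\label{lem:recover}
Let $x$ be a finitely supported nonnegative sequence and let $R=\sum_{i>k}x_i$. Suppose that
\[
  0\le z_i\le x_i\le(1+\eps)z_i+\eps R/k\quad\text{for all }i,
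  \qquad e_q(x)/(1+\eps)\le\hat e\le(1+\eps)e_q(x).
\]
Let $\hat t=\min\{t\ge0:p_z(t)\ge\hat e\}$ and $\bar z=\sum_{i>k}z_i$. Then
$\hat t+\bar z=(1\pm O(\eps))R$.
\end{lemma}

\begin{proof}
Let $y_i=\min\{x_i,(1+\eps)z_i\}$ and $w_i=x_i-y_i$. Then $z_i\le y_i\le(1+\eps)z_i$ and
$0\le w_i\le\eps R/k$. Put $\rho=\sum_iw_i$ and $\rho_-=\max\{0,\rho-2\eps R\}$. Since
$\rho+\bar z-R=\sum_{i\le k}w_i-\sum_{i>k}(y_i-z_i)$, we have
\begin{equation}\label{eq:rho}
  (1-3\eps)R\le\rho_-+\bar z\le\rho+\bar z\le(1+\eps)R .
\end{equation}

Expanding $x=y+w$ gives $e_q(x)=\sum_{|I|\le q}y^Ie_{q-|I|}(w_{I^c})$. For $j=q-|I|$, the number
$j!\,e_j(w_{I^c})$ is a sum over ordered $j$-tuples of distinct indices outside $I$. Sum over one
index at a time. Each of these sums omits fewer than $q$ of the $w_i$, so it lies in
$[\rho_-,\rho]$. Thus $\rho_-^j\le j!\,e_j(w_{I^c})\le\rho^j$, and
\begin{equation}\label{eq:sandwich}
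  p_z(\rho_-)\le p_y(\rho_-)\le e_q(x)\le p_y(\rho)\le(1+\eps)^qp_z(\rho).
\end{equation}

We next show that $p=p_z$ grows quickly, by a variant of an inequality in~\cite{GS12}. As a
polynomial in $(t,z)$, it has nonnegative coefficients, is homogeneous of degree $2k$, and has
degree at most one in each $z_i$. Hence $z_i\,\partial p/\partial z_i\le p$. Comparing
coefficients gives $\partial p/\partial z_i\le\partial p/\partial t$. We use the first bound for
$i\le k$ and the second for $i>k$ in Euler's identity, and obtain
$2k\,p(t)\le k\,p(t)+(t+\bar z)p'(t)$. So $p(t)/(t+\bar z)^k$ is nondecreasing for $t>0$. By
continuity,
\begin{equation}\label{eq:growth}
  p(t_1)\,(t_2+\bar z)^k\le p(t_2)\,(t_1+\bar z)^k\qquad(0\le t_1\le t_2).
\end{equation}

If $\hat t>\rho$, then $0<p(\hat t)=\hat e\le(1+\eps)^{2k+1}p(\rho)$ by~\eqref{eq:sandwich}, and
\eqref{eq:growth} gives $\hat t+\bar z\le(1+\eps)^3(\rho+\bar z)$. If $\hat t<\rho_-$, then
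$0<p(\rho_-)\le(1+\eps)\hat e\le(1+\eps)p(\hat t)$, and \eqref{eq:growth} gives
$\rho_-+\bar z\le(1+\eps)(\hat t+\bar z)$. In all cases, therefore,
$(\rho_-+\bar z)/(1+\eps)\le\hat t+\bar z\le(1+\eps)^3(\rho+\bar z)$. The lemma follows
from~\eqref{eq:rho}.
\end{proof}

\begin{theorem}\label{thm:upper}
There is a linear sketch of dimension $O(k^2\eps^{-2}\log(1/\eps))$ from which, for every
$A\in\R^{n\times d}$, one can compute $(1\pm\eps)\|A-A_k\|_F^2$ with probability at least $9/10$.
The sketch can be applied in $O(\nnz(A))+\poly(k/\eps)$ time.
\end{theorem}

\begin{proof}
First replace $A$ by the matrix $SAT$ of Lemma~\ref{lem:bilinear} with $\delta=\eps$. This matrix
is not part of the sketch. We keep only linear measurements of it, and these are linear in the
original input. Its dimensions are $O(k/\eps^2)$, which gives the stated running time.

Let $x_i$ be its squared singular values and $R=\sum_{i>k}x_i$. Obtain
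$\widetilde R\in[R,2R]$ from Lemma~\ref{lem:bilinear} and $\hat e$ from Lemma~\ref{lem:esp}.
Theorem~\ref{thm:sv} below, with accuracy $\eps'=\eps/4$, gives numbers $\tilde x_i$ such that
$|\tilde x_i-x_i|\le\eps'(x_i+R/k)$. All these steps succeed with probability at least $0.93$.
The numbers
\[
  z_i=\frac{\max\{0,\ \tilde x_i-\eps'\widetilde R/k\}}{1+\eps'}
\]
then satisfy $z_i\le x_i$ and $(1-\eps')x_i\le(1+\eps')z_i+3\eps'R/k$. So the hypotheses of
Lemma~\ref{lem:recover} hold. We output $\hat t+\bar z$, and rescale $\eps$ by a constant.
\end{proof}

\section{Singular Value Estimation}\label{sec:sv}

It remains to estimate each $\sigma_i(A)^2$ with error $\eps(\sigma_i(A)^2+R_k(A)/k)$.
Algorithm~\ref{alg:sv} does this for a square matrix of side $O(k/\eps^2)$, and we shall see that
the general case reduces to this one. At each scale it compresses $A$ further and takes Gaussian
measurements of the result. From these it forms a noisy copy of the compressed matrix. The noise
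can be much larger than the error we can afford, but its effect on the large eigenvalues is
predictable and can be subtracted.

For $B\in\R^{n\times n}$ let
$\dil(B)=\left[\begin{smallmatrix}0&B\\B^\top&0\end{smallmatrix}\right]$, whose eigenvalues are
$\pm\sigma_1(B),\dots,\pm\sigma_n(B)$. The corrected $i$-th eigenvalue of a symmetric matrix $Y$ is
\[
  \phi_i^{\eta,r}(Y)=\lambda_i(Y)-\frac{\eta^2}{2}\sum_{j>r}\frac1{\lambda_i(Y)-\lambda_j(Y)} .
\]
In the algorithm, $C_2$ and $C_3$ are sufficiently large integer constants.

\begin{algorithm}[t]
\caption{Estimating the squared singular values of a matrix $A$ of side $O(k/\eps^2)$}
\label{alg:sv}
Let the scales be $r=C_2k\,2^j$ for $0\le j\le\lceil\log_2(1/\eps)\rceil$, let $r_{\max}$ be the
largest, and set $m=C_2r_{\max}^2$ and $n_r=m/r$\;
\tcp{Sketching}
Store the sketches of Lemma~\ref{lem:bilinear} (with $\delta=1/3$) and Lemma~\ref{lem:lra}\;
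\ForEach{scale $r$}{
  Draw $S_r$ with $n_r$ rows and $T_r$ with $n_r$ columns, with i.i.d.\ $N(0,1/n_r)$ entries\;
  Draw standard symmetric Gaussian matrices $W_{r,1},\dots,W_{r,m}$ of side $2n_r$\;
  Store $\inner{W_{r,l},\dil(S_rAT_r)}$ for $l=1,\dots,m$\;
}
\tcp{Recovery}
Compute $\widetilde R$ and $F$. If $\widetilde R=0$, return the squared singular values of $F$\;
\ForEach{scale $r$}{
  $y_{l}\gets\inner{W_{r,l},\dil(S_rAT_r)}-\inner{W_{r,l},\dil(S_rFT_r)}$ for $l=1,\dots,m$\;
  $\widehat Y_r\gets\dil(S_rFT_r)+\frac1m\sum_ly_{l}W_{r,l}$,\quad
  $\eta_r\gets\|y\|_2/m$,\quad $\tau_r\gets C_3(\widetilde R/r)^{1/2}$\;
  Scale $r$ \emph{accepts} the indices $i\le r$ with $\lambda_i(\widehat Y_r)\ge7\tau_r$\;
}
\KwRet{$\tilde x_i=\phi_i^{\eta_r,r}(\widehat Y_r)^2$ for the smallest $r$ accepting $i$, and
$\tilde x_i=0$ if there is none}\;
\end{algorithm}

We first bound the error of the compression. The argument is the usual regularized subspace
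embedding argument; see, e.g., \cite{CEM+15,CNW16}.

\begin{lemma}\label{lem:compress}
Let $A$ and $E$ be fixed matrices of the same shape, let $R=R_k(A)$, and let $k\le r\le n$. Let $S$
have $n$ rows and $T$ have $n$ columns, with i.i.d.\ $N(0,1/n)$ entries. With probability
$1-O(1/r)$ we have $\|SET\|_F^2\le4\|E\|_F^2$, $R_k(SAT)\le4R$, and
\[
  |\sigma_i(SAT)^2-\sigma_i(A)^2|\le C\sqrt{r/n}\,\big(\sigma_i(A)^2+R/r\big)\qquad\text{for all }i.
\]
\end{lemma}

\begin{proof}
The variable $\|SE\|_F^2$ has mean $\|E\|_F^2$ and variance at most $2\|E\|_F^4/n$. So it is at most
$2\|E\|_F^2$ with probability at least $1-2/n$. Likewise $R_k(SA)\le\|S(A-A_k)\|_F^2\le2R$.

Let $V=A^\top A+(R/r)I$ and $U=AV^{-1/2}$, using the pseudoinverse if $R=0$. Then $\|U\|\le1$ and
$\|U\|_F^2\le k+r\le2r$. By Lemma~\ref{lem:cov}, with probability at least $1-e^{-2r}$,
$\|U^\top S^\top SU-U^\top U\|\le\delta$ for $\delta=C\sqrt{r/n}$. Hence
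$A^\top A-\delta V\preceq A^\top S^\top SA\preceq A^\top A+\delta V$. By monotonicity of eigenvalues,
$|\sigma_i(SA)^2-\sigma_i(A)^2|\le\delta(\sigma_i(A)^2+R/r)$, the lower estimate being trivial if
$\delta>1$. Now repeat the argument with $T^\top$, $(SA)^\top$ and $(SE)^\top$, and use
$\delta=O(1)$ to combine the two bounds.
\end{proof}

Next we show that $\widehat Y_r$ is very close to the compressed matrix plus Gaussian noise of a
known size.

\begin{lemma}\label{lem:back}
Let $E$ be a fixed symmetric matrix and $1\le r\le m$. Let $W_1,\dots,W_m$ be independent standard
symmetric Gaussians, $y_l=\inner{W_l,E}$ and $\eta=\|y\|_2/m$. On an extension of the probability
space there is a standard symmetric Gaussian $W$, independent of $y$, such that with probability
$1-O(1/r)$,
\[
  \eta\le\frac{2\|E\|_F}{\sqrt m}\qquad\text{and}\qquad
  \Big\|\frac1m\sum_ly_lW_l-E-\eta W\Big\|_F\le\eta\sqrt r .
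\]
\end{lemma}

\begin{proof}
The case $E=0$ is trivial, so by scaling assume $\|E\|_F=1$. Write $W_l=y_lE+W_l^\perp$. The
$W_l^\perp$ are independent standard Gaussians in the orthogonal complement of $E$, and are
independent of $y$. So $W^\perp=\sum_ly_lW_l^\perp/\|y\|_2$ is also a standard Gaussian in that
complement, independent of $y$. Let $W=W^\perp+\xi E$ for a new variable $\xi\sim N(0,1)$. Then
\[
  \frac1m\sum_ly_lW_l-E-\eta W=\Big(\frac{\|y\|_2^2}{m}-1-\eta\xi\Big)E .
\]
By Chebyshev's inequality, with probability $1-O(1/r)$ we have
$|\|y\|_2^2/m-1|\le\frac14\sqrt{r/m}$ and $|\xi|\le\frac12\sqrt r$. Then
$\frac12\le\eta\sqrt m\le2$, and both claims follow.
\end{proof}

The following lemma is the source of the saving over bilinear sketches. The noise has norm about
$\eta\sqrt N$, yet the corrected eigenvalues have error only $O(\eta\sqrt r)$. No gaps between the
eigenvalues of $M$ are assumed.

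\begin{lemma}\label{lem:debias}
Let $M\in\R^{N\times N}$ be symmetric, $1\le r\le N/2$, $\eta\ge0$ and $\tau>0$. Suppose that
$\lambda_{r+1}(M)\le\tau$ and $\eta\sqrt N\le\tau$. Let $Y=M+\eta W$, where $W$ is standard symmetric
Gaussian. With probability $1-O(1/r)$, every symmetric $\widehat Y$ with
$\|\widehat Y-Y\|\le\eta\sqrt r$ satisfies $\|\widehat Y-M\|\le4\tau$ and
\[
  |\phi_i^{\eta,r}(\widehat Y)-\lambda_i(M)|\le C\eta\sqrt r
  \qquad\text{for all $i\le r$ with }\lambda_i(\widehat Y)\ge7\tau .
\]
\end{lemma}

\begin{proof}
By rotational invariance, take $M$ diagonal with nonincreasing entries. Split the matrices into
blocks of sizes $r$ and $N-r$. Let $\mu_1\ge\dots\ge\mu_{N-r}$ be the eigenvalues of $Y_{22}$, with
orthonormal eigenvectors $v_j$. Since $W_{12}$ is independent of $Y_{22}$, the vectors
$g_j=\sqrt2\,W_{12}v_j$ are i.i.d.\ $N(0,I_r)$. By Lemma~\ref{lem:cov} and the remark after it, with
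probability $1-O(1/r)$,
\begin{equation}\label{eq:events}
  \|W\|\le3\sqrt N,\qquad\|W_{11}\|\le3\sqrt r,\qquad
  \max_{h\le N-r}\Big\|\sum_{j\le h}(g_jg_j^\top-I)\Big\|\le C\sqrt{Nr}.
\end{equation}
Assume these bounds. Then $\|Y-M\|\le3\tau$ and $\|\widehat Y-M\|\le4\tau$. Consequently
$\mu_1\le4\tau$, $\lambda_{r+1}(Y)\le4\tau$ and $\lambda_{r+1}(\widehat Y)\le5\tau$.

Let $i$ be as in the statement, and put $z=\lambda_i(Y)\ge6\tau$. Every denominator below is at least
$2\tau$. The matrix $Y-zI$ is congruent to the direct sum of the negative definite matrix
$Y_{22}-zI$ and the Schur complement
\[
  Q=M_{11}+\eta W_{11}-zI+\frac{\eta^2}2\sum_j\frac{g_jg_j^\top}{z-\mu_j}.
\]
By Sylvester's law of inertia, $Q$ has at most $i-1$ positive eigenvalues and at least $i$
nonnegative ones. Thus $\lambda_i(Q)=0$. The weights $1/(z-\mu_j)$ are positive, nonincreasing and at
most $1/(2\tau)$. So summation by parts and~\eqref{eq:events} give
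\[
  \Big\|\frac{\eta^2}2\sum_j\frac{g_jg_j^\top-I}{z-\mu_j}\Big\|
  \le\frac{C\eta^2\sqrt{Nr}}{\tau}\le C\eta\sqrt r .
\]
This step is deterministic, so the dependence of $z$ on the $g_j$ does no harm. Applying Weyl's
inequality to $Q$, we get
\begin{equation}\label{eq:schur}
  \Big|\lambda_i(M)-z+\frac{\eta^2}2\sum_j\frac1{z-\mu_j}\Big|\le C\eta\sqrt r .
\end{equation}

By Cauchy interlacing, $\mu_j\ge\lambda_{j+r}(Y)\ge\mu_{j+r}$ whenever the terms are defined.
Therefore
\[
  0\le\sum_j\frac1{z-\mu_j}-\sum_{j>r}\frac1{z-\lambda_j(Y)}\le\frac r{2\tau}.
\]
As $\eta^2r/\tau\le\eta\sqrt r$, \eqref{eq:schur} yields
$|\phi_i^{\eta,r}(Y)-\lambda_i(M)|\le C\eta\sqrt r$. Finally, passing from $Y$ to $\widehat Y$ moves
each eigenvalue by at most $\eta\sqrt r$. It thus changes $\phi_i^{\eta,r}$ by at most
$\eta\sqrt r\,(1+\eta^2N/(4\tau^2))\le2\eta\sqrt r$.
\end{proof}

Putting the scales together gives the result.

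\begin{theorem}\label{thm:sv}
There is a linear sketch of dimension $O(k^2\eps^{-2}\log(1/\eps))$ from which, for every
$A\in\R^{n\times d}$, one can compute numbers $\tilde x_1,\tilde x_2,\dots$, all but the first
$O(k/\eps)$ of them zero, such that with probability at least $0.96$,
\[
  |\tilde x_i-\sigma_i(A)^2|\le\eps\Big(\sigma_i(A)^2+\frac{\|A-A_k\|_F^2}{k}\Big)
  \qquad\text{for all }i .
\]
\end{theorem}

\begin{proof}
It suffices to prove the bound with $O(\eps)$ in place of $\eps$. Apply Lemma~\ref{lem:compress}
with $r$ a large constant multiple of $k$ and target dimension $\lceil r/\eps^2\rceil$. With failure
probability at most $0.01$, this reduces the problem to a square matrix of side $O(k/\eps^2)$, which
we again call $A$. We run Algorithm~\ref{alg:sv} on it. The sketches for $\widetilde R$ and $F$ have
dimension $O(k^2/\eps^2)$, and each of the $O(\log(1/\eps))$ scales stores $m=\Theta(k^2/\eps^2)$
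numbers. All measurements are chosen without reference to $A$.

Let $x_i=\sigma_i(A)^2$ and $R=R_k(A)$. With probability at least $0.98$ we have
$\widetilde R\in[R,2R]$ and $\|A-F\|_F^2\le CR$. Fix such $\widetilde R$ and $F$. If $R=0$ then $F=A$
and the output is exact, so assume $R>0$.

Fix a scale $r$, and let $M_r=\dil(S_rAT_r)$ and $E_r=\dil(S_r(A-F)T_r)$. We apply the three lemmas
in turn. Lemma~\ref{lem:compress} gives $\|E_r\|_F^2=O(R)$ and
$\sigma_{r+1}(S_rAT_r)^2\le4R/(r-k)\le8R/r$. Lemma~\ref{lem:back}, applied to $E_r$, gives
$\eta_r=O(\sqrt{R/m})$ and $\|\widehat Y_r-(M_r+\eta_rW)\|\le\eta_r\sqrt r$. In particular
$\eta_r\sqrt{2n_r}=O(\sqrt{R/r})$. For $C_3$ large, the hypotheses of Lemma~\ref{lem:debias} thus
hold for $M_r,\eta_r,\tau_r$. We apply that lemma conditionally on $S_r$, $T_r$ and $y$. The total
failure probability over all scales is $\sum_rO(1/r)=O(1/C_2)\le0.01$. Assume that no failure occurs.

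Fix $i$ and put $b_r=\sigma_i(S_rAT_r)$. Since $\sqrt{r/n_r}=r/\sqrt m\le C_2^{-1/2}$,
Lemma~\ref{lem:compress} gives, for $C_2$ large,
\begin{equation}\label{eq:br}
  |b_r^2-x_i|\le\frac{C(rx_i+R)}{\sqrt m}\le\frac12\Big(x_i+\frac Rr\Big).
\end{equation}
Suppose that scale $r$ does not accept $i$. Either $i>r$ and $b_r\le\tau_r$, or $i\le r$ and
$b_r\le\lambda_i(\widehat Y_r)+4\tau_r\le11\tau_r$. In both cases \eqref{eq:br} gives $x_i=O(R/r)$.
So if no scale accepts $i$, then $x_i=O(R/r_{\max})=O(\eps R/k)$, and $\tilde x_i=0$ is accurate
enough.

Otherwise let $r$ be the smallest scale which accepts $i$. Either $r=C_2k$, or the scale $r/2$ does
not accept $i$. In both cases $rx_i=O(kx_i+R)$. Lemma~\ref{lem:debias} gives
$|\phi_i^{\eta_r,r}(\widehat Y_r)-b_r|=O(\sqrt{Rr/m})$. Using $2b_r\sqrt{Rr}\le rb_r^2+R$ and
$r\le\sqrt m$, we obtain
\[
  |\tilde x_i-b_r^2|=O\Big(b_r\sqrt{\frac{Rr}m}+\frac{Rr}m\Big)
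  =O\Big(\frac{rb_r^2+R}{\sqrt m}\Big).
\]
Together with~\eqref{eq:br}, this shows that
\[
  |\tilde x_i-x_i|=O\Big(\frac{rx_i+R}{\sqrt m}\Big)=O\Big(\frac{kx_i+R}{\sqrt m}\Big)
  =O(\eps)\Big(x_i+\frac Rk\Big).\qedhere
\]
\end{proof}

\end{document}
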